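\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathtools}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\Expl}{\mathcal{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\P}{\mathbb{P}}

\title{Heaps' law for P\'olya urns with semantic triggering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the urn model with semantic triggering of Tria, Loreto, Servedio and Strogatz. A sampled ball is returned with $\rho$ copies, the first occurrence of a color brings $\nu+1$ new colors into the urn, and balls unrelated to the last sampled color have their weight multiplied by $\eta<1$. Only heuristic bounds were available for the Heaps exponent, that is, the growth exponent of the number of distinct sampled colors. We determine it for all values of the parameters. It equals $\eta\nu/\rho$ if $\nu\le\rho$, and $1$ if $\eta\nu\ge\rho$. In between it is random: it takes these two values only, each with positive probability. We also show that the Zipf exponent is always $\rho/\nu$, so that in the sublinear phase it is not the inverse of the Heaps exponent, contrary to what had been predicted.
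\end{abstract}

\noindent\emph{\textbf{Keywords:} P\'olya urn, innovation, Heaps' law, Zipf's law, vertex-reinforced random walk, localization.}

\medskip

\noindent\emph{\textbf{AMS subject classifications:}} 60F15, 60G42, 60K35, 62L20.

\section{Introduction}

A P\'olya urn produces a random sequence of colors in which every occurrence of a color makes its later occurrences more likely. When new colors can also enter the urn, as in the work of Simon \cite{Simon}, one obtains a model for the appearance of novelties, such as new words in a text. Models of this kind are tested against two empirical rules. Heaps' law says that the number of distinct items among the first $n$ grows like $n^{\beta}$. Zipf's law says that the frequency of the item of rank $r$ decays like $r^{-\alpha}$.

Tria, Loreto, Servedio and Strogatz \cite{TLSS} proposed an urn in which each novelty makes further novelties possible. To account for the observation that related items tend to occur together, they also let each draw favor the colors related to the preceding one. The resulting \emph{urn model with semantic triggering} is the subject of this work.

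Here is its definition. Fix integers $\rho,\nu\ge1$ and a real number $\eta\in(0,1)$. Colors come in \emph{groups} of size $\nu+1$. There are finitely many initial groups, and every color is the \emph{parent} of one further group, whose members are its \emph{children}. The set $S$ of colors is thus a countable forest. Two colors $i$ and $j$ are \emph{related}, written $i\sim j$, if they belong to the same group or if one is the parent of the other. In particular $i\sim i$.

The urn starts with one ball of each color of the initial groups, and $s_n$ denotes the color of the $n$-th sampled ball. The first ball is sampled uniformly. At step $n+1$, the balls whose color is related to $s_n$ receive weight $1$, all other balls receive weight $\eta$, and a ball is sampled with probability proportional to its weight. Every sampled ball is returned together with $\rho$ copies. If its color had never been sampled before, one also adds one ball for each of the $\nu+1$ children of this color. We write
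$$K_n(j)\coloneqq\#\{m\le n: s_m=j\}\quad\text{and}\quad D_n\coloneqq\#\{j\in S: K_n(j)\ge1\}.$$

In the boundary case $\eta=1$, the relation $\sim$ plays no role. Sorting balls according to whether their color has been sampled gives a triangular urn with two types, and $D_n$ is of order $n^{\nu/\rho}$, $n/\log n$ or $n$ according as $\nu<\rho$, $\nu=\rho$ or $\nu>\rho$; see \cite{TLSS,Janson}. For $\eta<1$ there is no such reduction. An approximate analysis in the supplement to \cite{TLSS} led to the bounds
\begin{equation}\label{E:bounds}
\min(\eta\nu/\rho,1)\le\beta\le\min(\nu/\rho,1),
\end{equation}
and it is asserted there that $\alpha=1/\beta$ holds asymptotically. Both statements are repeated in \cite{TCAS}. More recently, Di Bona et al.\ \cite{DiBona} tested \eqref{E:bounds} by simulation. They found that the measured exponents can split into two groups, one of them close to $1$, and suggested that the process gets caught in one of two self-sustaining scenarios. To our knowledge the value of $\beta$ has remained open, and its existence has not been proved.

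Our main result settles this question. Call a set of pairwise related colors a \emph{clique}. Any clique is contained in a group together with its parent, so it has at most $\nu+2$ elements. We introduce the disjoint events of \emph{localization} and \emph{exploration},
\begin{align*}
\Loc&\coloneqq\{K_n/n\text{ converges in $\ell^1(S)$ to a probability $\mu$ carried by a clique}\},\\
\Expl&\coloneqq\Big\{\lim_{n\to\infty}\max_{j\in S}K_n(j)/n=0\Big\}.
\end{align*}

\begin{theorem}\label{T1}
We have $\P(\Loc)+\P(\Expl)=1$. There is a random variable $\xi$ with values in $(0,\infty)$ such that
$$\lim_{n\to\infty}\frac{D_n}{n^{\eta\nu/\rho}}=\xi\quad\text{a.s.\ on }\Loc,\qquad
\lim_{n\to\infty}\frac{D_n}{n}=\frac{\nu-\rho}{\nu+1}\quad\text{a.s.\ on }\Expl.$$
Moreover:
\begin{enumerate}
\item[(i)] If $\nu\le\rho$, then $\P(\Loc)=1$.
\item[(ii)] If $\rho<\nu<\rho/\eta$, then $0<\P(\Loc)<1$.
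\item[(iii)] If $\nu\ge\rho/\eta$, then $\P(\Loc)=0$.
\end{enumerate}
\end{theorem}

We turn to Zipf's law. Write $D^{(k)}_n$ for the number of colors sampled at least $k$ times during the first $n$ steps.

\begin{theorem}\label{T2}
The following limits hold almost surely.
\begin{enumerate}
\item[(i)] For every $k\ge1$,
$$\lim_{n\to\infty}\frac{D_n^{(k)}}{D_n}=q_k\coloneqq\prod_{l=1}^{k-1}\frac{1+\rho l}{\nu+1+\rho l}.$$
\item[(ii)] For every color $j$,
$$\lim_{n\to\infty}\frac{\log K_n(j)}{\log n}=
\begin{cases}\eta+(1-\eta)\sum_{i\sim j}\mu(i)&\text{on }\Loc,\\ \rho/\nu&\text{on }\Expl.\end{cases}$$
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] The Heaps exponent $\beta=\lim\log D_n/\log n$ therefore exists and always equals one of the two ends of \eqref{E:bounds}. In regime (ii) of Theorem~\ref{T1}, a splitting of the kind observed in \cite{DiBona} persists in the limit, and the parameters of the model do not determine $\beta$.
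\item[(ii)] As $k\to\infty$, $q_k$ is equivalent to a constant times $k^{-\nu/\rho}$. Hence, when first $n\to\infty$ and then $t\to0$, the color of rank $\lceil tD_n\rceil$ has been sampled of order $t^{-\rho/\nu}$ times. In this sense the Zipf exponent is $\alpha=\rho/\nu$ for every $\eta$. On $\Loc$ we get $\alpha\beta=\eta$ instead of $\alpha\beta=1$. The usual derivation of the latter identity assumes that a single power law accounts for a positive fraction of the draws. Here a finite clique takes almost all of them, and all but finitely many colors are sampled $n^{\eta+o(1)}$ times.
\item[(iii)] We do not determine the laws of $\xi$ and $\mu$, nor the value of $\P(\Loc)$ in regime (ii).
\end{enumerate}
\end{remark}

Our starting point is an idea of Bertoin \cite{Bertoin}. For a class of P\'olya urns with innovations and uniform sampling, he showed that linear statistics become martingales after division by $\exp(\lambda_1\tau)$ or $\exp(\lambda_2\tau)$. Here $\lambda_1$ and $\lambda_2$ are two explicit rates, and $\tau$ is a common random clock, the integral of the inverse of the total mass, whose growth is identified only afterwards. Semantic triggering lies outside that framework, but the idea carries over. For a suitable clock $\tau_n$, we shall see that $D_n$ grows like $\exp(\lambda_1\tau_n)$, and that each color grows at rate $\lambda_2$ plus the proportion of balls related to it. What remains is to find the speed of the clock, which depends on how concentrated the urn is.

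For this we view $(s_n)$ as a vertex-reinforced random walk on a growing set. On a fixed finite set, such walks were related to replicator equations by Pemantle \cite{Pem92} and Bena\"{\i}m \cite{Benaim}; Bena\"{\i}m and Tarr\`es \cite{BT} proved localization with positive probability on general locally finite graphs. We borrow from this literature the averaging by a Poisson equation (see also \cite{BMP}) and the quadratic Lyapunov function. We also adapt the entropy argument of Losert and Akin \cite{LA} for the convergence of replicator dynamics. In our case every color in the urn can be reached in one step, the number of colors diverges, and a positive proportion of the balls may be spread over microscopic colors. We therefore work in a Hilbert space and prove the result we need on the avoidance of unstable equilibria. It is in the spirit of \cite{Pem90,BD}; its proof combines the Lyapunov--Perron method with a comparison of two trajectories, a device used for gradient descent in \cite{Jin}.

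Section 2 derives an approximate differential equation for the state of the urn. Section 3 introduces the martingales and proves Theorem~\ref{T2}(i). We show in Section 4 that the state converges to an equilibrium, and in Section 5 that unstable equilibria are avoided. The proofs of the theorems are completed in Section 6.

\section{Preliminaries}

\subsection{The state of the urn}

Let $\F_n=\sigma(s_1,\dots,s_n)$; time indices are at least $1$ unless stated otherwise. The letters $c$ and $C$ denote positive constants that may change from line to line. These constants, and those implied by $O(\cdot)$, are deterministic, except in Section 4.

Write $S_n$ for the set of colors present after $n\ge0$ steps, so that $|S_n|=|S_0|+(\nu+1)D_n$. The composition of the urn, the total number of balls, and the number of balls whose color has not yet been sampled are respectively
$$B_n=\rho K_n+\mathbf 1_{S_n},\qquad N_n=\rho n+|S_n|,\qquad U_n=|S_0|+\nu D_n.$$
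Note that $\rho n\le N_n\le Cn$. We set $\bar B_n=B_n/N_n$ and $\chi_n(j)=\ind{K_n(j)=0}$. The two rates mentioned in the introduction and their difference are
$$\lambda_1\coloneqq\frac{\nu\eta}{\rho(1-\eta)},\qquad\lambda_2\coloneqq\frac{\eta}{1-\eta},\qquad b\coloneqq\lambda_1-\lambda_2.$$
The three regimes of Theorem~\ref{T1} correspond to $b\le0$, $0<b<1$ and $b\ge1$.

We work in the Hilbert space $\Hi=\ell^2(S)\times\R$, with norm $\|\cdot\|$ and canonical basis $(e_j)_{j\in S}$, $e_*$. For $y=(x,u)\in\Hi$, set
$$f_j(y)\coloneqq\sum_{i\sim j}x_i,\qquad H(y)\coloneqq\sum_{j\in S}x_jf_j(y),\qquad g(y)\coloneqq H(y)+\lambda_1u,$$
and, omitting the argument $y$,
$$F\coloneqq\Big(\big(x_j(f_j-g)\big)_{j\in S},\ u(b-g)\Big),\qquad\omega\coloneqq\frac{1-u}{\lambda_2+H}.$$
Each color is related to at most $d\coloneqq2\nu+3$ colors, so $F$ is a continuous polynomial map from $\Hi$ to itself. For a smooth function $\phi$, we write $\dot\phi\coloneqq\langle\nabla\phi,F\rangle$.

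We call $y$ a \emph{state} if its coordinates are nonnegative and $\sum_jx_j+u\le1$. At any state,
\begin{equation}\label{E:basic}
\sum_j x_j^2\le H\le1,\qquad\sum_jf_j\le d,\qquad \dot H=2\sum_jx_jf_j(f_j-g)\ge-2\lambda_1uH,
\end{equation}
where the last bound uses the Cauchy--Schwarz inequality $\sum_j x_jf_j^2\ge H^2$. The state of the urn is
$$Y_n=(X_n,u_n)\coloneqq(\rho K_n,|S_n|)/N_n,$$
so that $1-u_n=\rho n/N_n$. The clock is
\begin{equation}\label{E:clock}
\tau_n\coloneqq\sum_{m<n}\gamma_m,\qquad\text{where}\quad\gamma_n\coloneqq\frac{\omega(Y_n)}{n}=\frac{\rho}{N_n(\lambda_2+H(Y_n))}\in\Big[\frac cn,\frac Cn\Big].
\end{equation}

\subsection{Averaging}

After division by $1-\eta$, the weights become $A(i,j)=\lambda_2+\ind{i\sim j}$. For $i,j\in S$, put
$$w_n(i)=\sum_jA(i,j)\bar B_n(j),\qquad P_n(i,j)=\frac{A(i,j)\bar B_n(j)}{w_n(i)}.$$
The law of $s_{n+1}$ given $\F_n$ is $P_n(s_n,\cdot)$. As $A$ is symmetric, $P_n$ is reversible with respect to the probability
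$$\pi_n(i)=\bar B_n(i)w_n(i)/\bar w_n,\qquad\text{where }\bar w_n=\sum_i\bar B_n(i)w_n(i).$$
Since $\lambda_2/(\lambda_2+1)=\eta$, we have
\begin{equation}\label{E:doeblin}
\eta\bar B_n\le P_n(i,\cdot)\le\eta^{-1}\bar B_n\quad\text{and}\quad\eta\bar B_n\le\pi_n\le\eta^{-1}\bar B_n.
\end{equation}
From $\bar B_n=X_n+N_n^{-1}\mathbf 1_{S_n}$ and \eqref{E:basic}, we get uniformly in $j$
\begin{equation}\label{E:w}
w_n(j)=\lambda_2+f_j(Y_n)+O(1/n),\qquad\bar w_n=\lambda_2+H(Y_n)+O(1/n).
\end{equation}
Using also $(\nu+1)U_n=\nu|S_n|+|S_0|$ and $\nu\lambda_2=\rho\lambda_1$, we deduce
\begin{equation}\label{E:pi}
\begin{split}
\pi_n(j)&=\frac{X_n(j)(\lambda_2+f_j(Y_n))}{\lambda_2+H(Y_n)}+O(1/n)\mathbf 1_{S_n}(j),\\
(\nu+1)\pi_n(\chi_n)&=\frac{\rho\lambda_1u_n}{\lambda_2+H(Y_n)}+O(1/n).
\end{split}
\end{equation}

The next lemma allows us to replace the sampled color by an average under $\pi_n$. For a probability $\pi$ on $S$ and a bounded $h:S\to\Hi$, write $\Var_\pi(h)=\min_{v\in\Hi}\pi(\|h-v\|^2)$.

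\begin{lemma}\label{L:av}
Let $h_n:S\to\Hi$ be $\F_n$-measurable functions with
$$\sup_j\|h_n(j)\|\le C\quad\text{and}\quad\sum_j\bar B_{n+1}(j)\|h_{n+1}(j)-h_n(j)\|\le C/n.$$
There are uniformly bounded martingale differences $\eps_{n+1}$ and an adapted sequence $\zeta_n=O(1/n)$ such that
$$\frac{h_n(s_{n+1})}n=\frac{\pi_n(h_n)+\eps_{n+1}}n+\zeta_n-\zeta_{n+1}+O(n^{-2}).$$
In particular, $\sum_n(h_n(s_{n+1})-\pi_n(h_n))/n$ converges a.s. Furthermore, for every bounded linear operator $\Pi$ on $\Hi$,
$$\E(\|\Pi\eps_{n+1}\|^2\mid\F_n)\ge\tfrac14\eta^3\Var_{\bar B_n}(\Pi h_n).$$
\end{lemma}

\begin{proof}
We measure a kernel by the supremum of the $\ell^1$-norms of its rows, and regard $\pi_n$ as a kernel with identical rows. By \eqref{E:doeblin} and Doeblin's argument, $(P_n-\pi_n)^k=P_n^k-\pi_n$ has norm at most $2(1-\eta)^k$ for $k\ge1$. So $Q_n=(I-P_n+\pi_n)^{-1}$ exists, commutes with $P_n$, and has norm at most $2/\eta$. Since $\bar B_{n+1}-\bar B_n$ has $\ell^1$-norm $O(1/n)$, the increments of $P_n$ and of $\pi_n$ have norm $O(1/n)$. By the resolvent identity, so do those of $Q_n$.

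Set $\varphi_n=Q_nh_n$ and $\psi_n=P_n\varphi_n=Q_nP_nh_n$, so that $\varphi_n-\psi_n=h_n-\pi_n(h_n)$. The assumption and \eqref{E:doeblin} show that $P_{n+1}h_{n+1}-P_nh_n$, and hence $\psi_{n+1}-\psi_n$, is $O(1/n)$ uniformly on $S$. The decomposition follows with
$$\eps_{n+1}=\varphi_n(s_{n+1})-\psi_n(s_n)\quad\text{and}\quad\zeta_n=\psi_n(s_n)/n.$$
The series converges because the martingale $\sum\eps_{n+1}/n$ is bounded in $L^2$.

Finally, by \eqref{E:doeblin} and the fact that $I-P_n$ has norm at most $2$ on $L^2(\pi_n)$,
$$\Var_{P_n(s_n,\cdot)}(\Pi\varphi_n)\ge\eta^2\Var_{\pi_n}(\Pi\varphi_n)\ge\tfrac14\eta^2\Var_{\pi_n}(\Pi h_n)\ge\tfrac14\eta^3\Var_{\bar B_n}(\Pi h_n).$$
The left-hand side is the conditional second moment of $\Pi\eps_{n+1}$.
\end{proof}

The replacement rule can be written as $Y_{n+1}-Y_n=\Delta_n(s_{n+1})/N_{n+1}$, with
\begin{equation}\label{E:Delta}
\Delta_n(j)\coloneqq\rho(e_j-Y_n)+(\nu+1)\chi_n(j)(e_*-Y_n).
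\end{equation}

\begin{corollary}\label{C:SA}
There is an adapted sequence $Z_n=Y_n+O(1/n)$ such that
$$Z_{n+1}-Z_n=\gamma_nF(Y_n)+\eps_{n+1}/n+r_{n+1}.$$
Here $\|r_{n+1}\|\le Cn^{-3/2}$, every coordinate of $r_{n+1}$ is bounded by $Cn^{-2}$, and the $\eps_{n+1}$ are uniformly bounded martingale differences with
\begin{equation}\label{E:var}
\E(\|\Pi\eps_{n+1}\|^2\mid\F_n)\ge c\sum_{i,j}\bar B_n(i)\bar B_n(j)\|\Pi(\Delta_n(i)-\Delta_n(j))\|^2
\end{equation}
for every bounded linear operator $\Pi$.
\end{corollary}

\begin{proof}
The functions $\chi_n$ and $\chi_{n+1}$ differ at one color at most, and this color has $1+\rho$ balls at time $n+1$. So Lemma~\ref{L:av} applies to $h_n=n\Delta_n/N_n$, and $Y_{n+1}-Y_n=h_n(s_{n+1})/n+O(n^{-2})$. By \eqref{E:clock} and \eqref{E:pi}, each coordinate of $\pi_n(h_n)/n-\gamma_nF(Y_n)$ is $O(n^{-2})$, and at most $|S_n|+1\le Cn$ coordinates are nonzero. It remains to take $Z_n=Y_n+\zeta_n$.
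\end{proof}

We shall mostly use this through a pathwise chain rule. Define
$$\tilde Y_n\coloneqq Z_n+\sum_{m\ge n}\Big(\frac{\eps_{m+1}}m+r_{m+1}\Big),\qquad\text{so that}\quad\tilde Y_{n+1}-\tilde Y_n=\gamma_nF(Y_n),$$
and the increasing sequence of events
$$\Omega_n\coloneqq\{\|\tilde Y_k-Y_k\|\le k^{-1/3}\text{ for all }k\ge n\}.$$

\begin{corollary}\label{C:chain}
We have $\P(\Omega_n\mid\F_n)\ge1-Cn^{-1/3}$. On $\Omega_n$, for all $k\ge n$ and every $C^2$ function $\phi$ whose first two derivatives are bounded by $C_\phi$ on $\{\|y\|\le2\}$,
\begin{equation}\label{E:chain}
\Big|\phi(Y_k)-\phi(Y_n)-\sum_{m=n}^{k-1}\gamma_m\dot\phi(Y_m)\Big|\le CC_\phi n^{-1/3}.
\end{equation}
\end{corollary}

\begin{proof}
Doob's inequality gives $\E(\sup_{k\ge m}\|\tilde Y_k-Y_k\|^2\mid\F_n)\le C/m$ for $m\ge n$. Markov's inequality on each interval $[2^ln,2^{l+1}n)$ then yields the first claim. On $\Omega_n$, Taylor's formula gives for $m\ge n$
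$$\phi(\tilde Y_{m+1})-\phi(\tilde Y_m)=\gamma_m\dot\phi(Y_m)+O(C_\phi m^{-4/3}),$$
and \eqref{E:chain} follows by summation.
\end{proof}

\section{Key martingales}

The following lemma is a logarithmic version, in discrete time, of the martingale convergence in \cite[Section 3]{Bertoin}. We write $a_n\simeq a'_n$ when $a_n-a'_n$ has a finite limit.

\begin{lemma}\label{L:log}
Let $R_n\ge1$ be an adapted sequence whose increments lie in $\{0,h\}$ for some constant $h>0$, and write $\E(R_{n+1}-R_n\mid\F_n)=\theta_nR_n$. Then $\log R_n\simeq\sum_{m<n}\theta_m$ a.s.
\end{lemma}

\begin{proof}
The relative increments $t_n=(R_{n+1}-R_n)/R_n$ satisfy the deterministic bound $\sum_nt_n^2\le h^2\sum_{k\ge0}(1+kh)^{-2}$. So the martingale $\sum_{m<n}(t_m-\theta_m)$ is bounded in $L^2$, and the series $\sum_n(t_n-\log(1+t_n))$ converges.
\end{proof}

Averaging now expresses all growth rates in terms of the same clock.

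\begin{lemma}\label{L:key}
Almost surely, every color is sampled infinitely often, and for all $j\in S$,
\begin{align}
\log D_n&\simeq\lambda_1\tau_n,&\log K_n(j)&\simeq\sum_{m<n}\gamma_m(\lambda_2+f_j(Y_m)),\label{E:growth}\\
\log u_n&\simeq\sum_{m<n}\gamma_m(b-g(Y_m)),&\log X_n(j)&\simeq\sum_{m<n}\gamma_m(f_j-g)(Y_m).\label{E:logs}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:log} to $R_n=1+\rho K_n(j)$. As soon as $j\in S_n$, we have
$$\theta_n=\frac{h_n(s_n)}n,\qquad\text{where }h_n(i)=\frac{\rho nA(i,j)}{N_nw_n(i)}\ge c.$$
So every color that enters the urn is sampled infinitely often, and by induction along the forest, every color enters the urn. Since $h_{n+1}-h_n=O(1/n)$ uniformly, we also have $\theta_{n+1}=h_n(s_{n+1})/n+O(n^{-2})$. By the symmetry of $A$ and \eqref{E:w},
$$\frac{\pi_n(h_n)}n=\frac{\rho w_n(j)}{N_n\bar w_n}=\gamma_n(\lambda_2+f_j(Y_n))+O(n^{-2}).$$
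Lemma~\ref{L:av} gives the claim for $K_n(j)$.

Next take $R_n=U_n$. At most $d$ of the $U_n$ balls with unsampled colors are related to $s_n$, so
$$0\le\theta_n-\frac{\nu\lambda_2}{N_nw_n(s_n)}\le\frac C{nU_n}.$$
In particular $\theta_n\ge c/n$. Thus $U_n$ grows at least like a power of $n$, and the right-hand side is summable. The average of $\nu\lambda_2/(N_nw_n(\cdot))$ under $\pi_n$ is $\nu\lambda_2/(N_n\bar w_n)=\lambda_1\gamma_n+O(n^{-2})$. As above, this yields $\log U_n\simeq\lambda_1\tau_n$, and the same holds for $D_n$ and $|S_n|$.

Finally, $\log(N_{n+1}/N_n)=(\rho+(\nu+1)\chi_n(s_{n+1}))/N_n+O(n^{-2})$. By Lemma~\ref{L:av} and \eqref{E:pi},
$$\log N_n\simeq\sum_{m<n}\gamma_m(\lambda_2+g(Y_m)),$$
and \eqref{E:logs} follows by subtraction.
\end{proof}

The first part of Theorem~\ref{T2} does not require knowing the speed of the clock.

\begin{proof}[Proof of Theorem~\ref{T2}(i)]
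We use induction on $k$, the case $k=1$ being trivial. Put $\sigma_n=\lambda_2/(N_nw_n(s_n))\in[c/n,C/n]$. Given $\F_n$, the counts $D_n$ and $D_n^{(k+1)}$ increase by one with respective probabilities
$$\sigma_n\nu D_n+O(1/n)\quad\text{and}\quad\sigma_n(1+\rho k)(D_n^{(k)}-D_n^{(k+1)})+O(1/n).$$
Let $E_n$ and $E'_n$ be the sums of the two main terms up to time $n-1$. By \eqref{E:growth}, $\log n=o(D_n)$. L\'evy's extension of the Borel--Cantelli lemma therefore gives $E_n=D_n+o(D_n)$ and $E'_n=D_n^{(k+1)}+o(D_n)$ a.s. By the induction hypothesis, the bounded sequence $t_n=E'_n/E_n$ satisfies
$$t_{n+1}-t_n=\sigma_n\big((1+\rho k)(q_k-t_n)-\nu t_n+o(1)\big).$$
As $\sigma_n\to0$ and $\sum\sigma_n=\infty$, it converges to $q_k(1+\rho k)/(\nu+1+\rho k)=q_{k+1}$.
\end{proof}

\section{Asymptotic behavior of the state}

In this section we fix a sample path that belongs to $\bigcup_n\Omega_n$ and satisfies Lemma~\ref{L:key}. Constants may depend on this path, and $n$ is always large. Our aim is to show that $Y_n$ converges, with the help of the function
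$$\Phi\coloneqq H/2+\lambda_1u.$$
Note that $\Phi\le g\le2\Phi$ at any state.

\begin{lemma}\label{L:g}
We have $\liminf_{n\to\infty}g(Y_n)>0$.
\end{lemma}

\begin{proof}
Suppose first that $b>0$. Since $u_n\le1$, \eqref{E:logs} forces $\limsup g(Y_n)\ge b$, hence $\limsup\Phi(Y_n)\ge b/2$. By \eqref{E:basic}, $\dot\Phi\ge\lambda_1u(b-2g)$, which is nonnegative when $\Phi\le b/4$. If $\Phi(Y_k)<b/4$, we apply \eqref{E:chain} from the last time $n<k$ at which $\Phi(Y_n)\ge b/4$, and get $\Phi(Y_k)\ge b/4-Cn^{-1/3}$. Therefore $\liminf\Phi(Y_k)\ge b/4$.

Suppose now that $b\le0$, and let $\phi=H/2-\lambda_1u$. Then $\dot\phi\ge\lambda_1u(g-H-b)\ge0$ at every state. By \eqref{E:chain}, $\phi(Y_n)$ has a limit $\phi_\infty$, and $\phi(Y_n)\le\phi_\infty+Cn^{-1/3}$. If $\phi_\infty>0$, we are done. Otherwise $g(Y_n)\le3\lambda_1u_n+Cn^{-1/3}$. Fix a color $j$. As $f_j\ge x_j$, \eqref{E:logs} gives
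$$\log X_n(j)\ge\sum_{m<n}\gamma_m(X_m(j)-3\lambda_1u_m)-C,\qquad\log\frac{X_n(j)}{u_n}\ge\sum_{m<n}\gamma_mX_m(j)-C.$$
We claim that the first sum is bounded from below. This is clear if $\sum\gamma_mu_m<\infty$. If this series diverges, the second inequality shows successively that $X_n(j)\ge cu_n$, that $\sum\gamma_mX_m(j)=\infty$, and that $X_n(j)/u_n\to\infty$. The terms of the first sum are then eventually positive. In both cases $\liminf X_n(j)>0$, and we conclude from $g\ge x_j^2$.
\end{proof}

The norm of $\Hi$ does not see the mass carried by microscopic colors. When $b>0$, we account for this mass by the variable $z\coloneqq\lambda_1u/b$, and let $\Sigma$ be the set of states with $\sum_jx_j+z\le1$. When $b\le0$, we put $z\coloneqq0$ and let $\Sigma$ be the set of states with $u=0$. In both cases $\Sigma$ is closed, and $\lambda_1u=bz$ on $\Sigma$.

\begin{lemma}\label{L:sigma}
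There are $a\in(0,1/3]$ and points $\hat Y_n\in\Sigma$ with $\|\hat Y_n-Y_n\|=O(n^{-a})$.
\end{lemma}

\begin{proof}
If $b\le0$, then $u_n$ is bounded by a negative power of $n$, by \eqref{E:logs} and Lemma~\ref{L:g}. We take $\hat Y_n=(X_n,0)$.

Let $b>0$ and fix $n$. Let $J$ consist of $\lceil n^{1/6}\rceil$ colors with the largest values of $X_n$, so that $\sum_{j\notin J}X_n(j)^2\le n^{-1/6}$. The affine function $\phi=\sum_{j\in J}x_j+z-1$ has a gradient of norm $O(n^{1/12})$, and at any state
$$\dot\phi=\sum_{j\in J}x_jf_j+\lambda_1u-g(\phi+1)\le-g\phi.$$
Hence for $m\ge\sqrt n$,
$$\phi(\tilde Y_{m+1})\le(1-\gamma_mg(Y_m))\phi(\tilde Y_m)+Cn^{1/12}m^{-4/3}.$$
By Lemma~\ref{L:g}, there is $a_0>0$ with $a_0/m\le\gamma_mg(Y_m)\le1$ for large $m$. We iterate from $m=\lceil\sqrt n\rceil$, where $\phi(\tilde Y_m)\le C$, and obtain
$$\phi(Y_n)\le Cn^{-a_0/2}+Cn^{-1/12}.$$
So $\hat Y_n=(X_n\mathbf 1_J,u_n)/\max(1,1+\phi(Y_n))$ has the required properties.
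\end{proof}

On $\Sigma$, the field $F$ is of replicator type. Indeed, associate to $y\in\Sigma$ a probability $p$ on $S\cup\{*,\dagger\}$, and extend $f$ to this set, by
$$p_j=x_j,\qquad p_*=z,\qquad p_\dagger=1-\sum_jx_j-z,\qquad f_*=b,\qquad f_\dagger=0.$$
Then $\dot p_i=p_i(f_i-g)$ for $i\in S\cup\{*\}$, and, with sums over $S\cup\{*,\dagger\}$,
\begin{equation}\label{E:repl}
g=\sum_ip_if_i=2\Phi-bz,\qquad\dot\Phi=\sum_ip_i(f_i-g)^2.
\end{equation}
By an \emph{equilibrium} we mean a point of $\Sigma$ at which $g>0$ and $\dot\Phi=0$. At such a point $f_i=g$ whenever $p_i>0$, so that $F=0$ and $p_\dagger=0$. For $J\subset S$, we write $J^+$ for the set of colors related to some element of $J$.

\begin{lemma}\label{L:eq}
At an equilibrium, the support $J$ of $x$ is the union of a finite number $\kappa\ge0$ of cliques, each of mass $g$, and colors in different cliques are unrelated. Moreover, either $u=0$ and $g=1/\kappa$, or $u>0$, $g=b$ and $z=1-\kappa b$.
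\end{lemma}

\begin{proof}
By \eqref{E:basic}, $|J|\le d/g$. Consider a connected component of $J$ for the relation $\sim$, and a color $j$ of maximal depth in this component. The colors of $J$ related to $j$ belong to the group of $j$ or are its parent, so they form a clique $J'$, with mass $f_j=g$. If some $i\in J'$ were related to a color of $J\setminus J'$, we would have $f_i>g$. So the component is $J'$. The last assertion follows from $\kappa g+z=1$ and $f_*=b$.
\end{proof}

\begin{lemma}\label{L:conv}
The sequence $Y_n$ converges in $\Hi$ to an equilibrium $Y_\infty$, and
\begin{equation}\label{E:summable}
\sum_n\gamma_n|\Phi(Y_\infty)-\Phi(Y_n)|<\infty.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:sigma}, \eqref{E:chain} remains true with $\hat Y$ in place of $Y$ and $n^{-a}$ in place of $n^{-1/3}$. Since $\dot\Phi\ge0$ on $\Sigma$, it follows that $\Phi(\hat Y_n)$ has a limit $\Phi_\infty$, and that
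\begin{equation}\label{E:mono}
\Phi(\hat Y_n)\le\Phi_\infty+Cn^{-a},\qquad\sum_n\gamma_n\dot\Phi(\hat Y_n)<\infty.
\end{equation}

We first construct a local Lyapunov function around an arbitrary equilibrium $\bar y$ with $\Phi(\bar y)=\Phi_\infty$. Bars denote values at $\bar y$. The set $T=\{i:\bar f_i\ge\bar g\}$ has at most $1+d/\bar g$ elements, contains the support of $\bar p$, and does not contain $\dagger$. Since $\bar f$ takes finitely many values, $\delta=\min_{i\notin T}(\bar g-\bar f_i)$ is positive. Set
$$v=1-\sum_{i\in T}p_i\quad\text{and}\quad V=\sum_{i:\bar p_i>0}\bar p_i\log\frac{\bar p_i}{p_i}+\frac{2\bar g}\delta v.$$
Then $V(\bar y)=0$, and $V(y)\ge\frac12\|y-\bar y\|^2$ on $\Sigma$ by Pinsker's inequality.

Choose $r>0$ so that, within distance $r$ of $\bar y$, we have $p_i\ge\bar p_i/2$ on the support of $\bar p$, and $f_i-g\le-\delta/2$ for all $i\notin T$. At points of $\Sigma$ in this ball,
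$$\dot v=\sum_{i\notin T}p_i(f_i-g)\le-\delta v/2.$$
By \eqref{E:repl} and the symmetry $\sum_{j\in S}\bar x_jf_j=\sum_{j\in S}x_j\bar f_j$, the derivative of the entropy term along $F$ is
$$g-\sum_i\bar p_if_i=2(\Phi-\Phi_\infty)+\sum_ip_i(\bar g-\bar f_i)\le2(\Phi-\Phi_\infty)+\bar gv.$$
Thus $\dot V\le2(\Phi-\Phi_\infty)$ there. We modify the logarithms outside the ball so as to get bounded derivatives, and apply the chain rule. As long as $\hat Y_n,\dots,\hat Y_k$ stay in the ball,
\begin{equation}\label{E:trap}
\tfrac12\|\hat Y_k-\bar y\|^2+2\sum_{m=n}^{k-1}\gamma_m|\Phi_\infty-\Phi(\hat Y_m)|\le C\|\hat Y_n-\bar y\|+Cn^{-a},
\end{equation}
where we used \eqref{E:mono} to insert the absolute values. The constants $r$ and $C$ depend on $\bar y$ only through $\bar g$, $\delta$ and the smallest positive $\bar p_i$.

We next find equilibria close to the path. By \eqref{E:mono} and Lemma~\ref{L:g}, there are times $n_l\to\infty$ along which $\dot\Phi(\hat Y_{n_l})\to0$, $g(\hat Y_{n_l})\to\bar g>0$, and the last coordinate of $\hat Y_{n_l}$ converges. The sets
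$$J_l=\{j\in S:f_j(\hat Y_{n_l})\ge\bar g/2\}$$
have at most $2d/\bar g$ elements. By \eqref{E:repl}, the mass given by $\hat Y_{n_l}$ to $S\setminus J_l$ tends to $0$. The graphs $(J_l^+,\sim)$ with marked subsets $J_l$ fall into finitely many isomorphism classes. After extraction, we may therefore identify them all with a single marked graph, and assume that the mass of each marked vertex converges.

Let $y^l\in\Sigma$ have these limiting masses on $J_l$, no mass on other colors, and the limiting last coordinate. Then $\|\hat Y_{n_l}-y^l\|\to0$. The values of $g$, $\Phi$ and $\dot\Phi$ at $y^l$ do not depend on $l$, so by uniform continuity they equal $\bar g$, $\Phi_\infty$ and $0$. Hence the $y^l$ are equilibria, and \eqref{E:trap} holds for all of them with the same $r$ and $C$.

Fix $r'<r/2$. Since $\|\hat Y_{k+1}-\hat Y_k\|\to0$, we can apply \eqref{E:trap} at the first exit time from the ball of radius $r'$ around $y^l$. We find that for $l$ large, no such exit occurs after time $n_l$. So $(\hat Y_n)$ is a Cauchy sequence. Its limit $Y_\infty$ is an equilibrium by continuity, and \eqref{E:trap} with $\bar y=Y_\infty$ yields \eqref{E:summable}.
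\end{proof}

\section{Avoiding unstable equilibria}

By \eqref{E:growth} and Lemma~\ref{L:conv}, the Heaps exponent exists and equals $\lambda_1\omega(Y_\infty)$. Equilibria with several cliques could produce values strictly inside \eqref{E:bounds}, and we now rule them out. Call an equilibrium \emph{unstable} if $\kappa\ge2$, or if $\kappa=1$ and $u>0$. We fix such a point $\bar y=(\bar x,\bar u)$, write $J$ for the support of $\bar x$, and let constants depend on $\bar y$.

Let $G=\omega F$, so that $\gamma_nF(Y_n)=G(Y_n)/n$. Its differential at $\bar y$ is $L=\omega(\bar y)DF(\bar y)$, and $\omega(\bar y)>0$ because $b<\lambda_1$ forces $\bar u<1$. For $v\in\Hi$, put $\ell(v)=2\sum_{j\in S}\bar f_jv_j+\lambda_1v_*$. Then
\begin{equation}\label{E:DF}
\begin{split}
(DF(\bar y)v)_j&=v_j(\bar f_j-\bar g)+\bar x_j(f_j(v)-\ell(v)),\\
(DF(\bar y)v)_*&=v_*(b-\bar g)-\bar u\ell(v).
\end{split}
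\end{equation}
So $L$ preserves the finite-dimensional space spanned by $e_*$ and $(e_j)_{j\in J^+}$, and is a negative multiple of the identity on its orthogonal complement. Let $\Pi$ be the spectral projection of $L$ for the eigenvalues with positive real part. Note that $\Pi e_j=0$ for $j\notin J^+$.

\begin{lemma}\label{L:noise}
There are $r_0,c_0>0$ such that for all large $n$,
$$\E(\|\Pi\eps_{n+1}\|^2\mid\F_n)\ge c_0\qquad\text{on }\{\|Y_n-\bar y\|\le r_0\}.$$
\end{lemma}

\begin{proof}
We use \eqref{E:var}. If $r_0$ is small, every $i\in J$ has already been sampled and $\bar B_n(i)\ge\bar x_i/2$.

Suppose that $\kappa\ge2$, and let $J'$, $J''$ be two of the cliques. By \eqref{E:DF}, $v=(\bar x\mathbf 1_{J'}-\bar x\mathbf 1_{J''},0)$ is an eigenvector of $DF(\bar y)$ with eigenvalue $\bar g>0$, so $\Pi v=v\ne0$. The coordinates of $v$ sum to zero, hence $\Pi(e_i-e_j)\ne0$ for some $i,j\in J$. Since $\Delta_n(i)-\Delta_n(j)=\rho(e_i-e_j)$, this pair gives the bound.

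Suppose next that $\kappa=1$ and $\bar u>0$. Then $\bar g=b\in(0,1)$ and $\lambda_1\bar u=b(1-b)$. The plane spanned by $e=(\bar x/b,0)$ and $e_*$ is invariant under $DF(\bar y)$, which acts on it by the matrix
$$\begin{pmatrix}b(1-2b)&-b\lambda_1\\-2b\bar u&-b(1-b)\end{pmatrix}.$$
The eigenvalues are $b(1-b)>0$ and $-b$, the latter with eigenvector $\lambda_1e+2(1-b)e_*$. The vector
$$-\rho e+(\nu+1)(e_*-\bar y)=-(\rho+(\nu+1)b)e+(\nu+1)(1-\bar u)e_*$$
has coordinates of opposite signs, so its image under $\Pi$ is nonzero. It is a convex combination of the vectors $v^i=-\rho e_i+(\nu+1)(e_*-\bar y)$, $i\in J$. Hence $\Pi v^i\ne0$ for some $i\in J$. By \eqref{E:Delta}, every unsampled color $j\in S_n\setminus J^+$ satisfies
$$\Pi(\Delta_n(j)-\Delta_n(i))=\Pi v^i+O(r_0).$$
These colors have total $\bar B_n$-mass $\nu u_n/(\nu+1)+O(1/n)$, which is bounded away from $0$ for $r_0$ small and $n$ large.
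\end{proof}

\begin{lemma}\label{L:avoid}
There is $r>0$ such that a.s.\ $\|Y_n-\bar y\|>r$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Take $r\le r_0$, and then $n$ large. The constants $c$ and $C$ below depend neither on $r$ nor on $n$. We work conditionally on $\F_n$ and set
$$\varrho_n=\P(\|Y_k-\bar y\|\le r\text{ for all }k\ge n\mid\F_n).$$
By L\'evy's zero-one law, it suffices to bound $\varrho_n$ by a constant smaller than $1$ for all large $n$. Run two conditionally independent continuations of the urn from time $n$, the second one being marked with primes. The event $\Lambda$ that both stay within distance $r$ of $\bar y$ has probability $\varrho_n^2$.

Put $\delta_k=Z_k-Z'_k$ and $\theta_k=G(Z_k)-G(Z'_k)-L\delta_k$. Since $G(Z_k)-G(Y_k)=O(1/k)$, Corollary~\ref{C:SA} gives
\begin{equation}\label{E:diff}
\delta_{k+1}=(I+L/k)\delta_k+\theta_k/k+M_{k+1}-M_k,\qquad\delta_n=M_n=0,
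\end{equation}
where $M_{k+1}-M_k=(\eps_{k+1}-\eps'_{k+1})/k+\tilde r_{k+1}$ and $\|\tilde r_{k+1}\|\le Ck^{-3/2}$. As $\Pi$ involves finitely many coordinates, we also have $\|\Pi\tilde r_{k+1}\|\le Ck^{-2}$. By Doob's inequality, $M^*=\sup_k\|M_k\|$ has second moment at most $C/n$. On $\Lambda$, the sequence $(\delta_k)$ is bounded and $\|\theta_k\|\le Cr\|\delta_k\|$.

Choose $a>0$ such that no eigenvalue of $L$ has its real part in $(0,3a]$. For $n\le m\le k$, the product $T_{m,k}=\prod_{l=m}^{k-1}(I+L/l)$ equals $\exp(L\log(k/m)+O(1))$, where the bounded term commutes with $L$. Therefore
$$\|T_{m,k}(I-\Pi)\|\le C(k/m)^a\quad\text{and}\quad\|T_{m,k}^{-1}\Pi\|\le C(m/k)^{3a}.$$

We now argue on $\Lambda$. We solve the recursion for $\delta_k-M_k$ forward from time $n$ on the kernel of $\Pi$, and backward from infinity on its range, which is allowed since this sequence is bounded. We get
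$$\delta_k-M_k=\sum_{m=n}^{k-1}T_{m+1,k}(I-\Pi)\frac{LM_m+\theta_m}m-\sum_{m\ge k}T_{k,m+1}^{-1}\Pi\frac{LM_m+\theta_m}m.$$
Hence the finite quantity $\delta^*=\sup_{k\ge n}(n/k)^{2a}\|\delta_k\|$ satisfies $\delta^*\le CM^*+Cr\delta^*$. For $r$ small, this gives $\delta^*\le CM^*$. Solving \eqref{E:diff} itself backward, we also have
$$0=\Pi\delta_n=-\sum_{m\ge n}T_{n,m+1}^{-1}\Pi\big(\theta_m/m+M_{m+1}-M_m\big).$$
Since $\|\theta_m\|\le CrM^*(m/n)^{2a}$, it follows that the variable
$$\Xi\coloneqq\sum_{m\ge n}\frac1mT_{n,m+1}^{-1}\Pi(\eps_{m+1}-\eps'_{m+1})$$
satisfies $\|\Xi\|\le CrM^*+C/n$ on $\Lambda$.

On the other hand, $\Xi$ is the terminal value of a finite-dimensional martingale whose $m$-th increment is bounded by $C/m$. By Burkholder's inequality, its fourth moment is at most $C/n^2$. By Lemma~\ref{L:noise}, applied to the increments with $n\le m<2n$, its second moment is at least $c\varrho_n/n$. We split this second moment according to $\Lambda$ and use the Cauchy--Schwarz inequality on the complement, which yields
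$$c\varrho_n\le Cr^2+C/n+C\sqrt{1-\varrho_n^2}.$$
For $r$ small and $n$ large, this keeps $\varrho_n$ away from $1$.
\end{proof}

\begin{corollary}\label{C:stable}
Almost surely, $Y_\infty$ is not an unstable equilibrium.
\end{corollary}

\begin{proof}
Lemma~\ref{L:avoid} provides, around each unstable equilibrium, an open ball that contains $Y_\infty$ with probability zero. Since $\Hi$ is separable, countably many of these balls cover all unstable equilibria.
\end{proof}

\section{Identifying the phases}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemmas~\ref{L:eq} and~\ref{L:conv} and Corollary~\ref{C:stable}, two possibilities remain. Either $Y_\infty=(\mu,0)$, where $\mu$ is a probability carried by a clique, or $b>0$ and
$$Y_\infty=y_0\coloneqq(0,b/\lambda_1)=(0,1-\rho/\nu).$$
Recall that $K_n/n=X_n/(1-u_n)$. In the first case $\Loc$ occurs, by Scheff\'e's lemma. In the second case $\Expl$ occurs, and
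$$\frac{|S_n|}n=\frac{\rho u_n}{1-u_n}\longrightarrow\nu-\rho,$$
which gives the limit of $D_n/n$. This proves $\P(\Loc)+\P(\Expl)=1$, as well as (i).

Consider the event $\Loc$, on which $\Phi(Y_\infty)=1/2$ and $g(Y_n)\to1$. We have
$$1-g=2(1/2-\Phi)+\lambda_1u\quad\text{and}\quad1-H=2(1/2-\Phi)+2\lambda_1u.$$
If $b\ge1$, the first identity together with \eqref{E:summable} and \eqref{E:logs} shows that $\log u_n$ is bounded from below. This contradicts $u_n\to0$, and proves (iii). If $b<1$, then by \eqref{E:logs}, $u_n$ is eventually bounded by a negative power of $n$. The second identity and \eqref{E:summable} then give $\sum_n(1-H(Y_n))/n<\infty$. Since $1/(\lambda_2+1)=1-\eta$, we deduce from \eqref{E:clock} that $\tau_n\simeq(1-\eta)\log n$. By \eqref{E:growth},
$$\log D_n\simeq\lambda_1(1-\eta)\log n=\frac{\eta\nu}\rho\log n,$$
which is the required limit on $\Loc$.

It remains to prove (ii), so let $0<b<1$. Consider a continuous polynomial $\phi$ on $\Hi$ and numbers $t<t'$ with the following two properties: $\dot\phi\ge0$ at every state where $\phi\ge t$, and $\P(\phi(Y_n)\ge t')>0$ for all large $n$. By Corollary~\ref{C:chain}, the event $\{\phi(Y_n)\ge t'\}\cap\Omega_n$ has positive probability for large $n$. On this event, an induction based on \eqref{E:chain} shows that $\phi(Y_k)\ge t$ for all $k\ge n$. Therefore $\P(\phi(Y_\infty)\ge t)>0$.

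We first take
$$\phi=H-\frac{4\lambda_1}{1-b}u\quad\text{and}\quad t=\frac{1+b}2.$$
Where $\phi\ge t$, we have $g-b\ge(1-b)/2$, so \eqref{E:basic} gives $\dot\phi\ge-2\lambda_1u+2\lambda_1u=0$. With positive probability the first $n$ draws have the same color, and then $\phi(Y_n)=1+O(1/n)$. As $\phi(y_0)<0$, we get $\P(\Loc)>0$.

We next take $\phi(y)=-\|y-y_0\|^2$ and $t=-r^2$. Since $F(y_0)=0$ and $DF(y_0)=-bI$, we have $\dot\phi\ge0$ on $\{\phi\ge t\}$ for some $r\in(0,b/\lambda_1)$. Let $\theta=(\nu-\rho)/(\nu+1)$. With positive probability, for every $m\le n$, the color $s_m$ is new if $\lceil\theta m\rceil>\lceil\theta(m-1)\rceil$ and equals $s_{m-1}$ otherwise. In that case $D_n=\lceil\theta n\rceil$ and $\max_jK_n(j)\le C$, so $\|Y_n-y_0\|=O(n^{-1/2})$. Hence the last coordinate of $Y_\infty$ is positive with positive probability, that is, $\P(\Expl)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
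By \eqref{E:clock} and \eqref{E:growth}, the limit equals $\omega(Y_\infty)(\lambda_2+f_j(Y_\infty))$. On $\Loc$ we have $\omega(Y_\infty)=1-\eta$ and $f_j(Y_\infty)=\sum_{i\sim j}\mu(i)$. On $\Expl$ we have $\omega(Y_\infty)=\rho/(\nu\lambda_2)$ and $f_j(Y_\infty)=0$.
\end{proof}

\end{document}
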